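# Reducing the Vertex Cover Number via Edge Contractions Is Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an $n$-vertex graph $G$ and integers $k$ and $d$, the Contraction(vc) problem asks whether at most $k$ edge contractions suffice to lower the vertex cover number of $G$ by at least $d$. Lima et al. [JCSS 2021] asked whether it is FPT parameterized by $d$. Lima et al. [JCSS 2023] solved it in time $2^{O(d)}\cdot n^{k-d+O(1)}$ and claimed that it is W[1]-hard parameterized by $k+d$. We prove the following results:

- Contraction(vc) can be solved deterministically in time $2^{O(d)}\cdot n^{O(1)}$. The question thus has a positive answer.
- The reduction behind the W[1]-hardness claim is incorrect. It already fails on a triangle.
- On connected graphs, in the critical range $d\le k<2d$, the problem can be solved in time $2^{O(2d-k)}\cdot n^{O(1)}$, apart from one test of whether the vertex cover number exceeds $d$.

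## 1 Introduction

A graph modification problem asks whether a few operations of a prescribed kind can give a graph a desired property. In a *blocker problem*, the goal is to make a graph invariant drop by at least $d$ using at most $k$ operations. With edge contraction as the operation, such problems have been studied for the chromatic, clique and independence numbers [7, 15] and for the domination number [9]. They are often hard even when $k$ and $d$ are constants.

Lima, dos Santos, Sau and Souza [12] showed that the vertex cover number, denoted by $\mathrm{vc}$, behaves differently. The corresponding problem is the following.

> **Contraction(vc)**
>
> **Input:** A graph $G$ on $n$ vertices and integers $k,d\ge 0$.
>
> **Question:** Is there a set $F$ of at most $k$ edges with $\mathrm{vc}(G/F)\le \mathrm{vc}(G)-d$?

They solved it in time $f(d)\cdot n^{O(d)}$ and asked whether it is FPT parameterized by $d$. Lima, dos Santos, Sau, Souza and Tale [13] improved the running time to $2^{O(d)}\cdot n^{k-d+O(1)}$, which is to our knowledge the best previous bound. They also proved NP-hardness for $k=d$, and stated that the problem is W[1]-hard parameterized by $k+d$ [13, Theorem 2].

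**Our results.** Our main theorem removes the factor $n^{k-d}$.

**Theorem 1.** *Contraction(vc) can be solved deterministically in time $2^{O(d)}\cdot n^{O(1)}$.*

Unless FPT = W[1], this is incompatible with [13, Theorem 2]. In Section 3.1 we locate the error in the proof of that statement and give a counterexample to its reduction. In Section 3.2 we observe that the exponent $O(d)$ cannot be improved to $o(d)$ without a subexponential parameterized algorithm for Connected Vertex Cover.

The *rank* of a graph is its number of vertices minus its number of components. If $G$ is connected, then outside the range $d\le k<2d$, $k<\mathrm{rank}(G)$, the answer is determined by comparing $\mathrm{vc}(G)$ with $d$ [12, 13]. Inside this range we have $2d-k\le d$, and our second theorem uses this smaller parameter.

**Theorem 2.** *There is a deterministic algorithm that, given an instance $(G,k,d)$ with $G$ connected, $k<\mathrm{rank}(G)$ and $d\le k<2d$, runs in time $2^{O(2d-k)}\cdot n^{O(1)}$ and answers correctly whenever $\mathrm{vc}(G)>d$.*

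If $\mathrm{vc}(G)\le d$, such an instance is a No-instance, since $k$ contractions cannot remove all edges. Hence, for $k\ge 2d-O(\log n)$, the problem is in P on connected bipartite graphs and in coNP on all connected graphs. The conclusion of [13] suggests that the problem is NP-hard for every value of $k-d$ between $0$ and $d-1$. On connected graphs this fails at the upper end of the range, unless NP = coNP.

Both theorems rely on the following result.

**Theorem 3.** *Given a graph $G$ and integers $k,t\ge0$, one can decide deterministically in time $2^{O(k+t)}\cdot n^{O(1)}$ whether $G$ has a vertex cover $C$ with $|C|\le \mathrm{vc}(G)+t$ and $\mathrm{rank}(G[C])\ge k$.*

**Our methods.** We start from two ideas of [12, 13]: the input may be assumed to have a small odd cycle transversal, and a solution can be described as a vertex cover of small size and large rank. We prove the versions that we need.

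Call a vertex cover *cheap* if its size is at most $\mathrm{vc}(G)+t$. Given two cheap covers, either one of them has rank at least $k$, or their symmetric difference has $O(k)$ neighbors. So a cheap cover that we compute either solves the instance or yields a small separator. A dichotomy of this kind appears in [13] for $t=0$.

The main new step is Lemma 12. It turns this dichotomy into a family of $2^{O(k+t)}n$ *containers*, each with $O(k)$ neighbors, that enclose all connected cheap modifications of a reference cover. Its branching is modelled on the enumeration of important separators [16]. We decompose the graph along the containers using the carving operation of Anand, Lee, Li, Long and Saranurak [2], which builds on lean decompositions [6].

The resulting bags may be large. We process them with formal logarithms and inclusion–exclusion. This technique comes from the recent single-exponential algorithms for Minimum Bisection by Kumabe [10] and by Anand, Kipouridis and Węgrzycki [1]; see also Patel and Regts [17]. The algorithms of [1, 10] count cuts with a bounded number of edges. In our problem a solution may correspond to an arbitrarily large cut, and even a cover of rank less than $k$ may induce $\Theta(k^2)$ edges. We therefore truncate the expansion according to the size of the cover. Rank is detected by squared determinants in an exterior algebra, following [3, 4].

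**Organization.** Section 2 contains the preliminaries, and Section 3 discusses hardness. We prove Theorems 1 and 3 in Section 4 and Theorem 2 in Section 5. Section 6 lists open problems.

## 2 Preliminaries

### 2.1 Graph theory

Graphs are finite and simple, and $V=V(G)$. For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$. Neighborhoods are always taken in $G$. We write $E(U)$, $\mathrm{cc}(U)$ and $\mathrm{rank}(U)$ for the edge set, the number of components and the rank of $G[U]$. Thus $\mathrm{rank}(U)$ is the largest size of a forest in $E(U)$. Components are identified with their vertex sets.

A *cover* is a vertex cover. The *excess* of a cover $C$ is $\mathrm{exc}(C)=|C|-\mathrm{vc}(G)$. We denote by $\partial C$ the set of non-isolated vertices of $G[C]$. Note that $|\partial C|\le 2\,\mathrm{rank}(C)$. An *odd cycle transversal* is a vertex set whose deletion leaves a bipartite graph.

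**Proposition 4.** *The following tasks have deterministic algorithms.*

1. *Deciding whether $\mathrm{vc}(G)\le j$ in time $2^jn^{O(1)}$, and finding a minimum cover of a bipartite graph in polynomial time (see [5]).*
2. *Finding an odd cycle transversal of size at most $j$, or reporting that none exists, in time $2^{O(j)}n^{O(1)}$ [19].*
3. *Given a digraph with integer vertex weights, finding a minimum-weight vertex set with no outgoing arc in polynomial time [18].*

In the third task, we can force vertices into or out of the set by giving them weights of large absolute value.

**Observation 5.**

1. *For every cover $C$, the graph $G$ has an odd cycle transversal of size $\mathrm{rank}(C)$.*
2. *Given an odd cycle transversal $S$ and sets $A\subseteq W\subseteq V$, one can find a smallest cover $C$ with $C\cap W=A$, or report that none exists, in time $2^{|S|}n^{O(1)}$.*

*Proof.* For the first item, delete all but one vertex of each component of $G[C]$. What remains of $C$ is independent, and so is $V\setminus C$.

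For the second, try every choice of $C\cap(S\setminus W)$, and reject a choice if two excluded vertices of $S\cup W$ are adjacent. Include all neighbors of the excluded vertices. The undecided vertices induce a bipartite graph, and we add a minimum cover of it. ∎

### 2.2 Contraction(vc)

Each vertex of $G/F$ corresponds to a component of $(V,F)$, called its *witness set*. Two vertices of $G/F$ are adjacent when an edge of $G$ joins their witness sets. A cover of $G/F$ lifts to a cover of $G$, so one contraction lowers $\mathrm{vc}$ by at most one.

The equivalence of (a) and (c) below is essentially the reformulation in [13, Section 2.3].

**Lemma 6.** *Let $G$ be connected, let $1\le d\le k\le n-1$, and let $d<\mathrm{vc}(G)$. Put $t=k-d$ and $p=2d-k$. The following are equivalent.*

- *(a) $(G,k,d)$ is a Yes-instance.*
- *(b) Some cover $C$ has $\mathrm{exc}(C)\le t$ and $\mathrm{cc}(C)\le\mathrm{vc}(G)-d$.*
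- *(c) Some cover $C$ has $\mathrm{exc}(C)\le t$ and $\mathrm{rank}(C)\ge k$.*
- *(d) Some cover $C$ has $\mathrm{exc}(C)\le t$ and $\mathrm{rank}(C)-2\,\mathrm{exc}(C)\ge p$.*

*Proof.* The second condition in (b) is equivalent to $\mathrm{rank}(C)\ge d+\mathrm{exc}(C)$.

(a) ⇒ (b). Let $F$ be a solution, which we may take to be a forest. If $G/F$ has one vertex, then $n\le k+1\le\mathrm{vc}(G)+t$, and $C=V$ satisfies (b).

Otherwise, let $X$ be a minimum cover of $G/F$. Since $G/F$ is connected, the witness set $W$ of a vertex outside $X$ contains a vertex $r$ adjacent to the witness set of a vertex of $X$. Remove from $W$ one vertex at maximum distance from $r$ in $G[W]$. The rest of $W$ is either empty, or connected and contains $r$. Do this for every vertex outside $X$, and let $C$ be the set of remaining vertices of $G$. The removed vertices are pairwise non-adjacent, so $C$ is a cover. Moreover, $|C|=|X|+|F|\le\mathrm{vc}(G)+t$ and $\mathrm{cc}(C)\le|X|\le\mathrm{vc}(G)-d$.

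(b) ⇒ (a). Contract a forest of $G[C]$ with exactly $d+\mathrm{exc}(C)\le k$ edges. The image of $C$ is a cover of size $\mathrm{vc}(G)-d$.

(b) ⇒ (c). Add vertices to $C$ until $\mathrm{exc}(C)=t$ or $C=V$. Each added vertex has a neighbor in $C$ and so raises the rank. At the end the rank is at least $d+t=k$, or it equals $n-1\ge k$.

(c) ⇒ (d). This holds because $k=2t+p$.

(d) ⇒ (b). While $\mathrm{exc}(C)<t$ and $\mathrm{cc}(C)\ge2$, add a vertex with neighbors in two components of $G[C]$. One exists because $G$ is connected and $V\setminus C$ is independent. The rank grows by at least two, so (d) is preserved. At the end, either $\mathrm{cc}(C)=1$, or $\mathrm{exc}(C)=t$ and $\mathrm{rank}(C)\ge 2t+p=d+t$. Both cases give (b). ∎

### 2.3 Exterior algebra

Consider the exterior algebra over $\mathbb Q$ with generators $\theta_1,\eta_1,\dots,\theta_m,\eta_m$. The generators anticommute and have square zero. The monomials of even degree span a commutative ring $\mathcal E_m$ of dimension at most $4^m$. Put $\Theta=\theta_1\eta_1\cdots\theta_m\eta_m$, and for $a\in\mathbb Z^m$ put

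$$\xi(a)=\Big(\sum_i a_i\theta_i\Big)\Big(\sum_i a_i\eta_i\Big).$$

Since $\xi(a)^2=0$, the element $1+\xi(a)$ has inverse $1-\xi(a)$. For any $m$ vectors we have

$$\xi(a^1)\cdots\xi(a^m)=\det(a^1,\dots,a^m)^2\,\Theta. \tag{1}$$

Indeed, moving all $\theta$-factors to the left produces the same sign on both sides, and each of the two groups of factors then contributes one determinant.

For polynomials over $\mathcal E_m$, the sum of the absolute values of all rational coefficients is subadditive and submultiplicative. We use this to bound bit lengths.

## 3 Hardness revisited

### 3.1 A counterexample to the W[1]-hardness reduction

We refer to Section 4.2 of the arXiv version of [13]. The abstracts of the conference and journal versions announce the same hardness result. The reduction starts from Edge Induced Forest: given a graph $H$ and an integer $\ell$, is there a set $F$ of at least $\ell$ edges whose endpoints *induce* a forest?

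**The reduction.** For each vertex $u$ of $H$, the graph $G'$ has an edge $z_up_u$. For each edge $e=uv$ of $H$, it has seven more vertices and the edges

$$z_uy_e^c,\quad z_vy_e^c,\quad y_e^ay_e^c,\quad y_e^ay_e^b,\quad y_e^bw_e^1,\quad y_e^bw_e^2,\quad w_e^1p_e^1,\quad w_e^2p_e^2.$$

The output is the instance $(G',4\ell,3\ell)$.

**Observation 7.** *If $H$ contains any forest with $\ell$ edges, induced or not, then $(G',4\ell,3\ell)$ is a Yes-instance. In particular, the No-instance $(K_3,2)$ is mapped to a Yes-instance.*

*Proof.* The vertices $z_u,y^a_e,w^1_e,w^2_e$ form a cover of $G'$. It is minimum because these vertices are matched to $p_u,y^c_e,p^1_e,p^2_e$.

Let $F$ be a forest of $H$ with $\ell$ edges. For each $e\in F$, replace $y_e^a$ by $y_e^b$ and $y_e^c$. The result is a cover of excess $\ell$. Its induced edges form a subdivision of $F$ together with $\ell$ further disjoint paths $w^1_ey^b_ew^2_e$. This is a forest with $4\ell$ edges, and contracting it leaves a cover of size $\mathrm{vc}(G')-3\ell$.

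Finally, the endpoints of any two edges of $K_3$ induce a triangle. ∎

The faulty step is at the end of the backward direction in [13]. There, the selected part of $G'$ is treated as a subdivision of $H[V(F)]$, although it only represents the edges of $F$. The running-time lower bound in [13, Theorem 2] rests on the same reduction.

### 3.2 Limits of our results

The first item below uses the connection with Connected Vertex Cover noted in [13]. The second uses the standard reduction from Set Cover to that problem.

**Observation 8.**

1. *A $2^{o(d)}n^{O(1)}$-time algorithm for Contraction(vc) would decide in time $2^{o(s)}n^{O(1)}$ whether a graph has a connected cover of size at most $s$.*
2. *Contraction(vc) is NP-hard for $k=2d-1$ on bipartite graphs with two components. Hence Theorem 2 needs connectivity, unless P = NP.*

*Proof.* For the first item, we may assume that $G$ is connected, $\mathrm{vc}(G)\ge2$ and $s<n$. The instance $(G,n-1,j)$ is positive exactly when $\mathrm{vc}(G)\ge j$. Using $j\le s+1$, we either reject or learn the value $\mathrm{vc}(G)\le s$. By Lemma 6(b), it remains to solve $(G,s-1,\mathrm{vc}(G)-1)$.

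For the second item, take a Set Cover instance with $N\ge1$ elements, each lying in some set, and budget $s\le N$. To its incidence graph add a hub adjacent to all sets, and attach a pendant vertex to the hub and to each element. The resulting graph $H$ is connected and bipartite, with $\mathrm{vc}(H)=N+1$ and $\mathrm{rank}(H)>2N+1$. A connected cover of $H$ contains the hub and all elements. So one of size at most $N+1+s$ exists exactly when at most $s$ sets cover the elements.

Add a disjoint star with $N+1-s$ edges, and put $d=N+1$ and $k=2N+1$. The budget is too small to contract $H$ to a single vertex. A solution must therefore contract the whole star and lower $\mathrm{vc}(H)$ by $N$ using at most $N+s$ contractions. Lemma 6(b) completes the proof. ∎

According to a recent preprint of Kundu et al. [11, Theorem 12.1], a deterministic $2^{o(s)}n^{O(1)}$-time algorithm for Connected Vertex Cover implies FPT = W[1]. Our proofs do not use that result.

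## 4 Algorithm for Contraction(vc)

We first prove Theorem 3. We may assume that $1\le k<n$ and $t\le n$. If $G$ has no odd cycle transversal of size less than $k$, then every minimum cover has rank at least $k$ by Observation 5, and we answer Yes.

Otherwise, fix an odd cycle transversal $S$ with $|S|<k$ and a bipartition $(V_1,V_2)$ of $G-S$. Compute $\mathrm{vc}(G)$ using Observation 5. Recall that a cover is *cheap* if its excess is at most $t$.

### 4.1 Encoding the rank

Identify $V$ with $\{1,\dots,n\}$. Put $\lambda=2^kk!$ and $b(u)=(\lambda^{u},\lambda^{2u},\dots,\lambda^{ku})$. For an edge $e=uv$ with $u>v$, let $a_e=b(u)-b(v)$. The following is a special case of a known way to truncate a linear matroid [8, 14].

**Lemma 9.** *A set $F$ of $k$ edges is a forest if and only if the vectors $a_e$, $e\in F$, are linearly independent.*

*Proof.* A suitably signed sum of the vectors along a cycle is zero.

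Suppose that $F$ is a forest, and root each of its trees at its smallest vertex. Let $u_1<\dots<u_k$ be the non-root vertices, and let $r_j<u_j$ be the root of the tree containing $u_j$. The vectors $b(u_j)-b(r_j)$ lie in the span of the $a_e$. Their determinant expands into $2^kk!$ terms

$$\pm\lambda^{\sum_j\pi(j)v_j},$$

where $\pi$ is a permutation and $v_j\in\{u_j,r_j\}$. By the rearrangement inequality, the largest exponent is attained only when $\pi$ is the identity and $v_j=u_j$ for all $j$. There are fewer than $\lambda$ other terms, each smaller in absolute value by a factor of at least $\lambda$. Hence the determinant is nonzero. ∎

Put $\xi_e=\xi(a_e)\in\mathcal E_k$ and

$$\mathcal Z=\sum_{C\text{ cheap}}z^{|C|}\prod_{e\in E(C)}(1+\xi_e)\ \in\ \mathcal E_k[z].$$

By (1), the coefficient of $\Theta$ in $\mathcal Z$ at $z=1$ is

$$\sum_{C\text{ cheap}}\ \sum_{F\subseteq E(C),\,|F|=k}\det(a_e:e\in F)^2 . \tag{2}$$

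By Lemma 9, this number is positive exactly when some cheap cover has rank at least $k$. Our algorithm will either come across such a cover or compute $\mathcal Z$.

### 4.2 The tables

Let $U\subseteq V$ and $A\subseteq N(U)$. A set $D\subseteq U$ is *feasible for $(U,A)$* if some cheap cover meets $N(U)$ in $A$ and meets $U$ in $D$. Define

$$\mathrm{wt}_A(D)=z^{|D|}\prod_{e\in E(A\cup D)\setminus E(A)}(1+\xi_e),\qquad T_U[A]=\sum_{D\text{ feasible for }(U,A)}\mathrm{wt}_A(D).$$

The *table* of $U$ lists $T_U[A]$ for all $A\subseteq N(U)$. Note that $\mathcal Z=T_V[\emptyset]$. For $B'\subseteq B\subseteq U$, let $T_U^B[A,B']$ be the part of the sum in which $D\cap B=B'$. Each such sum has at most $2^n$ terms, each with at most $n^2$ factors. Its coefficients are therefore integers of polynomial bit length.

We call $A$ *active* if some cheap cover meets $N(U)$ in $A$. In that case, a *reference cover* for $(U,A)$ is a smallest cover $C$ with $C\cap N(U)=A$, and its *slack* is $\tau=t-\mathrm{exc}(C)\ge0$. By Observation 5, we can test whether $A$ is active and find a reference cover in time $2^kn^{O(1)}$.

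**Lemma 10.** *Let $C$ be a reference cover for $(U,A)$ with slack $\tau$. A set $D\subseteq U$ is feasible if and only if $A\cup D$ covers all edges meeting $U$ and $|D|\le|C\cap U|+\tau$.*

*Proof.* If both conditions hold, then $(C\setminus U)\cup D$ is a cheap cover.

Conversely, let $C'$ be a cheap cover witnessing that $D$ is feasible. The first condition is clear. The set $(C'\setminus U)\cup(C\cap U)$ is a cover that meets $N(U)$ in $A$, so the minimality of $C$ gives $|C'\setminus U|\ge|C\setminus U|$. Together with $|C'|\le|C|+\tau$, this gives the second condition. ∎

**Lemma 11.** *Let $U$ be the disjoint union of $B,U_1,\dots,U_m$, with no edge between different sets $U_i$. Given the tables of $U_1,\dots,U_m$, any one value $T_U^B[A,B']$ can be computed in time $2^{O(k)}n^{O(1)}$.*

*Proof.* The value is zero if $A$ is not active, or if $A\cup B'$ does not cover $G[N(U)\cup B]$. Otherwise, note that $N(U_i)\subseteq N(U)\cup B$, put $A_i=(A\cup B')\cap N(U_i)$, and compute

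$$\mathrm{wt}_A(B')\prod_{i=1}^m T_{U_i}[A_i].$$

This is the sum of $\mathrm{wt}_A(D)$ over all sets $D=B'\cup D_1\cup\dots\cup D_m$ in which each $D_i$ is feasible for $(U_i,A_i)$. For each such $D$, the set $A\cup D$ covers all edges meeting $U$. Every $D$ that is feasible for $(U,A)$ and satisfies $D\cap B=B'$ occurs exactly once. By Lemma 10, it remains to delete the terms of degree greater than $|C\cap U|+\tau$ in $z$, where $C$ is a reference cover with slack $\tau$. ∎

Summing over all $B'\subseteq B$ gives $T_U[A]$, but this is too slow when $B$ is large. The next three subsections construct a set $B$ for which few choices of $B'$ suffice.

### 4.3 Finding containers

Fix $U\subseteq V\setminus S$, an active set $A\subseteq N(U)$, and a reference cover $C$ with slack $\tau$.

A *flip* is a set $Z\subseteq U$ such that the symmetric difference $C\triangle Z$ is a cover. Its *cost* is

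$$w(Z)=|Z\setminus C|-|Z\cap C|=|C\triangle Z|-|C|.$$

By the minimality of $C$, **every flip has non-negative cost**.

Each edge of $G$ meets at most one component of $G[Z]$. Hence $Z$ is a flip if and only if all components of $G[Z]$ are flips. A *piece* is a nonempty connected flip. A *cluster* is a nonempty set of pieces, possibly overlapping, whose union is connected and whose costs sum to at most $\tau$.

**Lemma 12.** *In time $2^{O(k+t)}n^{O(1)}$, one can either find a cheap cover of rank at least $k$, or compute a family $\mathcal P$ of at most $4^{4k+t}n$ subsets of $U$, called containers, such that*

1. *$|N(P)|\le 6k$ for every $P\in\mathcal P$, and*
2. *the union of each cluster is contained in some $P\in\mathcal P$.*

*Proof.* We may assume that $\mathrm{rank}(C)<k$. Every flip $Z$ satisfies

$$N(Z)\subseteq\partial C\cup\partial(C\triangle Z). \tag{3}$$

To see this, let $u\notin Z$ be adjacent to $v\in Z$. Exactly one of the two covers omits $v$. That cover contains $u$, so both covers do. In the other cover, $u$ is not isolated.

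*Two lattices of flips.* Partition $U$ into

$$U^1=U\cap\big((V_1\cap C)\cup(V_2\setminus C)\big),\qquad U^2=U\cap\big((V_2\cap C)\cup(V_1\setminus C)\big).$$

An edge of $G[U]$ with exactly one endpoint in $C$ lies inside $U^1$ or inside $U^2$. So an edge between $U^1$ and $U^2$ has both endpoints in $C$, and hence in $\partial C$. No flip contains both endpoints of such an edge. Thus every piece lies inside $U^1$ or inside $U^2$.

Let $\mathcal L_i$ be the family of flips contained in $U^i$. The set $C\cap U^i\subseteq V_i$ is independent. Therefore a set $Z\subseteq U^i$ is a flip exactly when $N(x)\setminus C\subseteq Z$ for all $x\in Z\cap C$. It follows that $\mathcal L_i$ is closed under unions and intersections. For $Z,Z'\in\mathcal L_i$ we obtain

$$w(Z\cup Z')=w(Z)+w(Z')-w(Z\cap Z')\le w(Z)+w(Z'). \tag{4}$$

For $I\subseteq V$, consider the members of $\mathcal L_i$ that contain $I$. Let $\mathrm{cl}_i(I)$ be one of minimum cost and, subject to this, of maximum size. It is undefined if there is no such member. We compute it in polynomial time by Proposition 4(3), minimizing $(n+1)w(Z)-|Z|$.

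*The search.* For each $r\in U$ and $i\in\{1,2\}$, put $K=\partial C\cup\{r\}$ and explore the following tree. Its nodes are pairs $(P,O)$, and its root is $(\mathrm{cl}_i(\emptyset),\emptyset)$. At a node $(P,O)$, apply the first rule that fits.

1. If $P$ is undefined, $w(P)>\tau$, or $P\cap O\ne\emptyset$, discard the node.
2. If the cheap cover $C\triangle P$ has rank at least $k$, return it and stop.
3. If $K\cup N(P)\subseteq P\cup O$, output $P$.
4. Choose $u\in(K\cup N(P))\setminus(P\cup O)$. Create a first child $(\mathrm{cl}_i(P\cup\{u\}),O)$ and a second child $(P,O\cup\{u\})$.

If the second rule never applies, let $\mathcal P$ consist of all unions $P^1\cup P^2$, where $P^1$ and $P^2$ are output by the searches $(r,1)$ and $(r,2)$ for a common $r$. By (3),

$$N(P^1\cup P^2)\subseteq\partial C\cup\partial(C\triangle P^1)\cup\partial(C\triangle P^2).$$

All three covers have rank less than $k$, which proves the first property.

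*Size of the search.* Consider the path from the root to a node $(P,O)$ that passes the first two rules. Each step to a first child strictly increases the cost, because $\mathrm{cl}_i$ selects a largest set of minimum cost. Hence there are at most $\tau\le t$ such steps.

Each step to a second child adds a new vertex to $O$. The first coordinate only grows along the path, and $P\cap O=\emptyset$, so $O\subseteq K\cup N(P)$. By (3),

$$|O|\le 1+|\partial C|+|\partial(C\triangle P)|<4k.$$

The tree therefore has depth at most $4k+t$. This gives the bounds on $|\mathcal P|$ and on the running time.

*Clusters are enclosed.* Let $Q$ be the union of a cluster, and choose $r\in Q$. Fix $i$ and put $Q^i=Q\cap U^i$. It suffices to show that the search $(r,i)$ outputs a superset of $Q^i$.

The set $Q^i$ is a union of pieces of the cluster, so $Q^i\in\mathcal L_i$, and $w(Q^i)\le\tau$ by (4). Since $Q$ is connected, each component of $G[Q^i]$ either equals $Q$ or has an edge to $U^{3-i}$. In both cases it meets $K$.

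Choose an inclusion-maximal $Z^*\in\mathcal L_i$ with $Q^i\subseteq Z^*$ and $w(Z^*)\le\tau$. For any $I\subseteq Z^*$, the set $P=\mathrm{cl}_i(I)$ is defined and satisfies $w(P)\le w(Z^*)\le\tau$. It also satisfies $w(P)\le w(P\cap Z^*)$. By (4) we get $w(P\cup Z^*)\le w(Z^*)$, so the maximality of $Z^*$ gives $P\subseteq Z^*$.

Start at the root. Take the first child when $u\in Z^*$, and the second child otherwise. By the previous paragraph, every visited node satisfies $P\subseteq Z^*$, $w(P)\le\tau$ and $O\cap Z^*=\emptyset$. No such node is discarded, so the path ends at a node that outputs $P$.

At this node, each component of $G[Q^i]$ meets $K\setminus O\subseteq P$ and avoids $N(P)\subseteq O$. Being connected, it lies inside $P$. ∎

### 4.4 Choosing a bag

The next lemma is a variant of the carving argument of [2].

**Lemma 13.** *Let $U\subseteq V$, and let $\mathcal P$ be a family of subsets of $U$, each with at most $q$ neighbors. In time polynomial in $n+|\mathcal P|$, one can find $B\subseteq U$ such that*

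1. *$|N(W)|\le q$ for every component $W$ of $G[U\setminus B]$, and*
2. *$|P\cap B|\le q$ for every $P\in\mathcal P$.*

*Proof.* The set $B=U$ has the first property. Suppose that $B$ has the first property and that $|P\cap B|>q$ for some $P\in\mathcal P$. We construct a smaller set $\widetilde B$ with the first property. At most $n$ repetitions then prove the lemma.

Call a component $W$ of $G[U\setminus B]$ *protected* if $|W\cap N(P)|>|N(W)\cap P|$. With unions taken over the protected components, define

$$L=P\setminus\bigcup_W N[W],\qquad R=\Big(N(P)\setminus\bigcup_W W\Big)\cup\bigcup_W\big(N(W)\cap P\big).$$

By the definition of protection, $|R|\le|N(P)|\le q$. No vertex of a protected component has a neighbor in $L$, so $N(L)\subseteq R$. Put

$$\widetilde B=(B\setminus P)\cup(R\cap U).$$

Then $|\widetilde B|<|B|$ and $L\subseteq U\setminus\widetilde B$.

Let $W'$ be a component of $G[U\setminus\widetilde B]$. If $W'$ meets $L$, then $W'$ is a component of $G[L]$, and $N(W')\subseteq R$, as required.

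Suppose that $W'$ avoids $L$. Since $B\setminus\widetilde B\subseteq L$, the set $W'$ lies in a component $W$ of $G[U\setminus B]$. There are two cases.

- If $W$ is protected, then $W$ avoids $\widetilde B$. Hence $W'=W$ and $|N(W')|\le q$.
- If $W$ is not protected, then $W\cap P\subseteq L$ and $W\cap\widetilde B=W\cap N(P)$. So $W'$ avoids $N[P]$, and
$$N(W')\subseteq\big(N(W)\setminus P\big)\cup\big(W\cap N(P)\big).$$
As $W$ is not protected, the right side has size at most $|N(W)|\le q$. ∎

### 4.5 Processing a bag

Keep $U,A,C,\tau$ as in Section 4.3. The following lemma adapts the logarithm argument of [1, 10].

**Lemma 14.** *Let $\mathcal P$ be a family given by Lemma 12, and let $B\subseteq U$ satisfy $|P\cap B|\le6k$ for all $P\in\mathcal P$. Given the tables of the components of $G[U\setminus B]$, one can compute $T_U[A]$ in time $2^{O(k+t)}n^{O(1)}$.*

*Proof.* For a flip $Z$, put

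$$\omega(Z)=z^{w(Z)}\prod_{e\in E(C\triangle Z)\setminus E(C)}(1+\xi_e)\prod_{e\in E(C)\setminus E(C\triangle Z)}(1-\xi_e).$$

Then $\mathrm{wt}_A((C\cap U)\triangle Z)=\mathrm{wt}_A(C\cap U)\,\omega(Z)$. Each edge in these products meets exactly one component of $G[Z]$. So $\omega(Z)$ is the product of the values of $\omega$ on those components.

For $J\subseteq B$, let $\Phi(J)$ be the sum of $\omega(Z)$ over the flips with $w(Z)\le\tau$ and $Z\cap B\subseteq J$. By Lemma 10,

$$\mathrm{wt}_A(C\cap U)\,\Phi(J)=\sum_{J'\subseteq J}T_U^B\big[A,(C\cap B)\triangle J'\big]. \tag{5}$$

The first factor is a power of $z$ times an element whose inverse we know. Thus Lemma 11 lets us compute $\Phi(J)$ in time $2^{|J|+O(k)}n^{O(1)}$. For $J=B$, the right side of (5) is $T_U[A]$. It therefore suffices to find $\Phi(B)$.

Let $\mathcal J$ consist of the empty set and all subsets of the sets $P\cap B$ with $P\in\mathcal P$. This family is closed under taking subsets and has $2^{O(k+t)}n$ members. For $J\in\mathcal J$, define

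$$m_J=\sum_{J'\in\mathcal J,\ J'\supseteq J}(-1)^{|J'\setminus J|}.$$

For every $J_0\in\mathcal J$, exchanging the order of summation gives

$$\sum_{J\in\mathcal J,\ J\supseteq J_0}m_J=\sum_{J'\in\mathcal J,\ J'\supseteq J_0}\ \sum_{J_0\subseteq J\subseteq J'}(-1)^{|J'\setminus J|}=1. \tag{6}$$

We claim that

$$\Phi(B)\prod_{m_J<0}\Phi(J)^{-m_J}\equiv\prod_{m_J>0}\Phi(J)^{m_J}\pmod{z^{\tau+1}}. \tag{7}$$

*Proof of (7).* Introduce a commuting variable $x_Z$ for each piece $Z$. These variables serve only in the analysis. Call two pieces *compatible* if they are disjoint and no edge joins them. For $J\subseteq B$, let

$$I_J=\sum_\Gamma\prod_{Z\in\Gamma}x_Z,$$

where $\Gamma$ ranges over the sets of pairwise compatible pieces that all satisfy $Z\cap B\subseteq J$. Flips correspond bijectively to sets of pairwise compatible pieces. So the substitution $x_Z=\omega(Z)$ sends $I_J$ to $\Phi(J)$ modulo $z^{\tau+1}$.

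Each $I_J$ has constant term $1$, so $\log I_J$ is a formal power series over $\mathbb Q$. It is obtained from $\log I_B$ by setting $x_Z=0$ whenever $Z\cap B\not\subseteq J$.

Call a monomial $\prod x_Z^{\nu_Z}$ *heavy* if $\sum\nu_Zw(Z)>\tau$. Consider a monomial $\mu$ that is not heavy and has a nonzero coefficient in $\log I_B$. Let $\Gamma$ be the set of its pieces, and let $Q$ be their union.

The set $Q$ is connected. Otherwise, $\Gamma$ splits into two nonempty classes such that pieces from different classes are compatible. After setting all variables outside $\Gamma$ to zero, $I_B$ factors into two polynomials, one for each class. Its logarithm then has no monomial involving both classes, a contradiction.

Since costs are non-negative, $\Gamma$ is a cluster. By Lemma 12, the set $J_0=Q\cap B$ belongs to $\mathcal J$. The monomial $\mu$ has the same coefficient in $\log I_J$ as in $\log I_B$ if $J\supseteq J_0$, and coefficient zero otherwise. By (6), it cancels in

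$$\Delta=\log I_B-\sum_{J\in\mathcal J}m_J\log I_J.$$

Hence all monomials of $\Delta$ are heavy. Every multiple of a heavy monomial is heavy, so all monomials of

$$I_B\prod_{m_J<0}I_J^{-m_J}-\prod_{m_J>0}I_J^{m_J}=(\exp\Delta-1)\prod_{m_J>0}I_J^{m_J}$$

are heavy as well. The left side is a polynomial, so we may substitute $x_Z=\omega(Z)$ in it, even if some pieces have cost zero. Each heavy monomial becomes a multiple of $z^{\tau+1}$. This proves (7).

*Evaluation.* Compute $\Phi(J)$ for all $J\in\mathcal J$, and then both products in (7), in the ring $\mathcal E_k[z]/(z^{\tau+1})$. The scalar constant term of $\Phi(J)$ counts certain flips of cost zero, among them the empty flip. So the scalar constant term $c$ of $\Psi=\prod_{m_J<0}\Phi(J)^{-m_J}$ is a positive integer.

Every monomial of $1-\Psi/c$ contains $z$ or at least two generators. Hence $(1-\Psi/c)^{k+\tau+1}=0$, and

$$\Psi^{-1}=\frac1c\sum_{j=0}^{k+\tau}\Big(1-\frac\Psi c\Big)^j.$$

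Since $\Phi(B)$ has degree at most $\tau$ in $z$, equation (7) now determines it exactly.

As $|m_J|\le|\mathcal J|$, the products have at most $|\mathcal J|^2$ factors, each with integer coefficients of polynomial bit length. Both the number of arithmetic operations and all bit lengths are therefore bounded by $2^{O(k+t)}n^{O(1)}$. ∎

### 4.6 Proof of Theorem 3

The following recursive procedure takes a nonempty set $W\subseteq V\setminus S$ with $|N(W)|\le6k$. It either computes the table of $W$ or finds a cheap cover of rank at least $k$.

1. Choose $v\in W$ and put $U=W\setminus\{v\}$. Then $|N(U)|\le6k+1$.
2. For each active $A\subseteq N(U)$, apply Lemma 12. If it finds a cheap cover of rank at least $k$, stop the whole algorithm and answer Yes. Otherwise it returns a family $\mathcal P_A$.
3. Apply Lemma 13 with $q=6k$ to the union of the families $\mathcal P_A$, obtaining $B\subseteq U$.
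4. Recursively compute the tables of the components of $G[U\setminus B]$. Each of them has at most $6k$ neighbors.
5. Compute $T_U[A]$ for each active $A$ by Lemma 14. The other entries of the table of $U$ are zero.
6. Compute the table of $W$ by applying Lemma 11 to $W=\{v\}\cup U$ and summing over both subsets of $\{v\}$.

Correctness follows by induction on $|W|$. The sets passed on in Step 4 are pairwise disjoint and avoid $v$. Different calls therefore choose different vertices, and there are at most $n$ calls. Each takes time $2^{O(k+t)}n^{O(1)}$, apart from its recursive calls.

Run the procedure on $V\setminus S$, which has fewer than $k$ neighbors. If it does not answer Yes, apply Lemma 11 to $V=S\cup(V\setminus S)$ and sum over the subsets of $S$. This gives $\mathcal Z=T_V[\emptyset]$. We answer Yes exactly when the number (2) is positive. ∎

### 4.7 Proof of Theorem 1

We may assume that $1\le d\le n$. Let $G_1,\dots,G_m$ be the components of $G$, and put $n_i=|V(G_i)|$. For $0\le j\le d$, let $c_i(j)$ be the least number of contractions that lower $\mathrm{vc}(G_i)$ by at least $j$. Then $c_i(0)=0$. For $j\ge1$, compare $\mathrm{vc}(G_i)$ with $j$ using Proposition 4(1).

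- If $\mathrm{vc}(G_i)<j$, then $c_i(j)=\infty$.
- If $\mathrm{vc}(G_i)=j$, then all edges of $G_i$ must disappear, so $c_i(j)=n_i-1$.
- If $\mathrm{vc}(G_i)>j$, then $j\le c_i(j)\le\min\{2j,n_i-1\}$. For the bound $2j$, when $2j\le n_i-1$, note that every minimum cover satisfies Lemma 6(d) with $p=0$. By Lemma 6(c), $c_i(j)$ is the least $k'$ in this range for which the algorithm of Theorem 3 accepts $G_i$ with parameters $k'$ and $t'=k'-j$.

In the last case $k'+t'\le3d$. Hence all values $c_i(j)$ can be found in time $2^{O(d)}n^{O(1)}$.

The vertex cover number is additive over components. So $(G,k,d)$ is a Yes-instance exactly when $\sum_ic_i(j_i)\le k$ for some non-negative integers $j_1,\dots,j_m$ with sum $d$. A dynamic program over the components, indexed by the partial sum of the $j_i$, decides this in polynomial time. ∎

## 5 Algorithm for the parameter $2d-k$

In this section we prove Theorem 2. If $k-d$ is small compared with $2d-k$, then Theorem 3 applies directly. Otherwise, we reduce to a graph that becomes a forest after deleting $O(2d-k)$ vertices.

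### 5.1 Graphs that are close to a forest

The next lemma is an application of the determinant method of Bodlaender et al. [3].

**Lemma 15.** *Given a graph $H$ with at most $n$ vertices and sets $S,M\subseteq V(H)$ such that $H-S$ is a forest, one can list in time $2^{O(|S|)}n^{O(1)}$ all pairs $(c,r)$ of non-negative integers such that $H$ has a cover containing $M$ of size $c$ and rank at least $r$.*

*Proof.* Use generators $\theta_v,\eta_v$ for $v\in V(H)$, and let $\mathbf 1_v$ be the unit vector of $v$. For a set $C\subseteq V(H)$, define the following factors, which are polynomials in variables $y$ and $z$.

- A vertex $v$ has factor $z(1+\xi(\mathbf 1_v))$ if $v\in C$, factor $0$ if $v\in M\setminus C$, and factor $1+\xi(\mathbf 1_v)$ otherwise.
- An edge $uv$ has factor $0$, $1$ or $1+y\,\xi(\mathbf 1_u-\mathbf 1_v)$, according as zero, one or two of its endpoints lie in $C$.

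Sum the product of all factors over all $C$. By (1), the coefficient of $z^cy^r\Theta$ is a sum of squared determinants. There is one for each cover $C\supseteq M$ of size $c$, each set $F\subseteq E(C)$ of size $r$, and each choice of $|V(H)|-r$ unit vectors. The vectors $\mathbf 1_u-\mathbf 1_v$, $uv\in F$, extend to a basis by unit vectors exactly when $F$ is a forest. So the coefficient is positive exactly for the required pairs.

We compute these coefficients by eliminating vertices. Store each factor as a function of the memberships in $C$ of the vertices it involves. To eliminate $v$, multiply all factors involving $v$ and sum over the two choices for $v$. Keep only the monomials containing both $\theta_v$ and $\eta_v$, and remove the factor $\theta_v\eta_v$ from them. The result replaces the multiplied factors. This preserves the desired coefficients, because the other factors are even and involve neither the membership of $v$ nor its generators.

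Root each tree of $H-S$. Eliminate children before their parents, and eliminate $S$ last. The product formed for $v\notin S$ involves only $v$, its parent and vertices of $S$. Every factor is therefore described by $2^{O(|S|)}n^{O(1)}$ integers of polynomial bit length. ∎

### 5.2 Proof of Theorem 2

Put $t=k-d$ and $p=2d-k\ge1$. By Lemma 6, it suffices to decide condition (c) or condition (d) of that lemma. If $t\le p$, then $k=2t+p\le3p$, and Theorem 3 decides (c) in the required time.

Assume that $t>p$, and define the *gain* of a cover $C$ as

$$g(C)=\mathrm{rank}(C)-2\,\mathrm{exc}(C).$$

We decide (d), that is, whether some cover has excess at most $t$ and gain at least $p$. If $G$ has no odd cycle transversal of size less than $p$, then a minimum cover has gain at least $p$ by Observation 5, and we answer Yes. Otherwise, we compute a minimum cover $C$ in time $2^{O(p)}n^{O(1)}$.

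*A greedy phase.* While $g(C)<p$ and some vertex outside $C$ has neighbors in at least three components of $G[C]$, add that vertex to $C$. The gain is initially non-negative and increases in each step. So at the end $\mathrm{exc}(C)\le p<t$. If $g(C)\ge p$, we answer Yes.

Otherwise $\mathrm{rank}(C)<3p$, and $S=\partial C$ has fewer than $6p$ vertices. The graph $G-S$ is bipartite with sides $C\setminus S$ and $V\setminus C$. Let $K$ be the vertex set of its 2-core, obtained by repeatedly deleting vertices of degree at most one. Put $X=K\cap C$ and $Y=K\setminus C$.

Each vertex of $X$ has at least two neighbors in $Y$. Each vertex of $Y$ has at least two neighbors in $X$, and these are singleton components of $G[C]$. Since the greedy phase has stopped, each vertex of $Y$ has exactly two neighbors in $G$, both in $X$.

*Removing the 2-core.* Let $C'$ be any cover, and put $C''=(C'\setminus Y)\cup X$. This is again a cover. Let $a=|X\setminus C'|$ and $b=|Y\cap C'|$.

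Exactly $2b$ edges meet $Y\cap C'$. At least $2a$ of them end in $X\setminus C'$, since all neighbors of a vertex outside $C'$ lie in $C'$. Hence $b\ge a$, and at most $2(b-a)$ edges of $E(C')$ are missing from $E(C'')$. It follows that

$$|C''|=|C'|-(b-a)\qquad\text{and}\qquad\mathrm{rank}(C'')\ge\mathrm{rank}(C')-2(b-a).$$

Thus $\mathrm{exc}(C'')\le\mathrm{exc}(C')$ and $g(C'')\ge g(C')$.

We may therefore restrict attention to covers that contain $X$ and avoid $Y$. These are exactly the covers of $H=G-Y$ that contain $X$. Every cycle of $G-S$ lies in $K$ and meets $Y$, so $H-S$ is a forest.

Apply Lemma 15 with $M=X$. We answer Yes exactly when some listed pair $(c,r)$ satisfies $c-\mathrm{vc}(G)\le t$ and $r-2(c-\mathrm{vc}(G))\ge p$. The total running time is $2^{O(p)}n^{O(1)}$, whether or not $\mathrm{vc}(G)>d$. ∎

## 6 Conclusion

We showed that Contraction(vc) can be solved in time $2^{O(d)}\cdot n^{O(1)}$. This answers the question of [12], improves the algorithm of [13], and corrects the parameterized classification stated there. On connected graphs, once $\mathrm{vc}(G)>d$ is known, the parameter $d$ can be replaced by $2d-k$.

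We have not optimized the constants in the exponents, and they are large. It would be interesting to approach the base $2$ known for Connected Vertex Cover, or to obtain Theorem 1 in polynomial space. Another open question is whether the algebraic computation in Lemma 14 can be replaced by a combinatorial one with the same running time.

## References

[1] A. Anand, E. Kipouridis, K. Węgrzycki. Counting over unbreakable decompositions: a single-exponential parameterized algorithm for Minimum Bisection. arXiv:2611.08202, 2026.

[2] A. Anand, E. Lee, J. Li, Y. Long, T. Saranurak. Unbreakable decomposition in close-to-linear time. *SODA*, 2025. arXiv:2408.09368.

[3] H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Information and Computation* 243, 2015.

[4] C. Brand, H. Dell, T. Husfeldt. Extensor-coding. *STOC*, 2018. arXiv:1804.09448.

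[5] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[6] M. Cygan, P. Komosa, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh, M. Wahlström. Randomized contractions meet lean decompositions. *ACM Transactions on Algorithms* 17, 2021.

[7] Ö. Y. Diner, D. Paulusma, C. Picouleau, B. Ries. Contraction and deletion blockers for perfect graphs and $H$-free graphs. *Theoretical Computer Science* 746, 2018.

[8] A. Gabizon, R. Raz. Deterministic extractors for affine sources over large fields. *Combinatorica* 28, 2008.

[9] E. Galby, P. T. Lima, B. Ries. Reducing the domination number of graphs via edge contractions and vertex deletions. *Discrete Mathematics* 344, 2021.

[10] S. Kumabe. Single-exponential FPT algorithms for Minimum Bisection and Matching Cut via a new unbreakable decomposition. arXiv:2611.05982, 2026.

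[11] M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

[12] P. T. Lima, V. F. dos Santos, I. Sau, U. S. Souza. Reducing graph transversals via edge contractions. *Journal of Computer and System Sciences*, 2021. arXiv:2005.01460.

[13] P. T. Lima, V. F. dos Santos, I. Sau, U. S. Souza, P. Tale. Reducing the vertex cover number via edge contractions. arXiv:2202.03322, 2022. Also in *MFCS*, 2022, and *Journal of Computer and System Sciences*, 2023. Numbering refers to the arXiv version.

[14] D. Lokshtanov, P. Misra, F. Panolan, S. Saurabh. Deterministic truncation of linear matroids. *ACM Transactions on Algorithms* 14, 2018.

[15] F. Lucke, F. Mann. Reducing graph parameters by contractions and deletions. arXiv:2210.10503, 2022.

[16] D. Marx. Parameterized graph separation problems. *Theoretical Computer Science* 351, 2006.

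[17] V. Patel, G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. *SIAM Journal on Computing* 46, 2017.

[18] J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. *Management Science* 22, 1976.

[19] B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Operations Research Letters* 32, 2004.
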